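\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainLemma}[theorem]{Main Lemma}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pb}{\mathrm{PB}}
\newcommand{\dt}{\mathrm{DT}}
\newcommand{\udt}{\mathrm{UDT}}
\newcommand{\msscf}{\mathrm{MSSC}_f}
\newcommand{\umsscf}{\mathrm{UMSSC}_f}
\newcommand{\pbText}{\textsc{Pandora's Box}}

\title{Approximating Pandora's Box with One Decision Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Chawla, Gergatsouli, McMahan and Tzamos~\cite{CGMT23} proved that \pbText{}
($\pb$) with correlated values, \textsc{Uniform Decision Tree} ($\udt$) and
\textsc{Min Sum Set Cover with Feedback} ($\msscf$) have nearly the same
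approximability. The hard direction turns an $\alpha$-approximation for uniform
$\msscf$ into an $O(\alpha\log\alpha)$-approximation for $\pb$.

We give a short, self-contained proof of this equivalence. It rests on one
construction, which converts the value in a box into the time needed to guess a
key. A single oracle call on $m^3$ sets, where $m$ is the number of scenarios,
then gives a $24\alpha$-approximation, so the three problems are in fact
equivalent up to constant factors. The same construction, with a fixed doubling
schedule, gives the exact statement of~\cite{CGMT23}, whose calls have $m^2$
sets.

\section{Introduction}

A homeowner who collects quotes for a repair pays for every visit, and each
quote says something about those still to come. She has to decide whom to call
next and when to settle for the best offer so far. This is Weitzman's \pbText{}
problem~\cite{Wei79} with correlated values: boxes are opened adaptively, and
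the goal is to minimize the opening cost plus the smallest value found.

The main result of~\cite{CGMT23} ties this problem to two others, in which there
is no choice of when to stop. In $\udt$ one stops on identifying the scenario,
and in $\msscf$ on finding an element that covers it. Most of the proof goes
into bridging this difference. It introduces an intermediate problem with an
outside option, finds a stopping threshold for each phase by binary search,
compares the thresholds with quantiles of the optimal cost, and then repeats the
analysis to make the distribution uniform.
\textbf{We show that the value can instead be made part of the cover time, so
that the covering oracle itself weighs it against the opening cost.}

\subsubsection*{Contribution 1: From values to cover times.}

We put a lock on every scenario. The lock is opened by one of $K$ keys, chosen
uniformly, and the scenario is covered when that key is tried. A box with value
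$v$ also reports a block of about $v$ keys that contains the right one. The
blocks are nested, so the shortest block, which comes from the smallest value
seen, holds all the information that the boxes give about the key. Trying its
keys takes about as many steps as that value. Thus ``boxes opened plus smallest
value'' becomes a cover time.

One oracle call on this instance proves the reduction, with no phases and no
$\log\alpha$ loss (Theorem~\ref{thm:main}(a)). The price is that the instance
has $m^3$ sets rather than $m^2$, which changes a constant or polylogarithmic
$\alpha$ only by a constant factor. To recover the original statement for every
$\alpha$, we also run the construction for $K=2,4,8,\dots$ and sum one
recurrence (Theorem~\ref{thm:main}(b)).

\subsubsection*{Contribution 2: One counting argument for both reductions.}

In both nontrivial reductions we follow a covering policy while pretending that
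every key it tries is wrong. As long as we keep going, the pretense is true for
at least half of the possibilities that remain, so it at most doubles the cost.
For the reduction from $\udt$ (Theorem~\ref{thm:udt}), this observation replaces
the two inductions over decision trees in~\cite{CGMT23}.

\subsection{Related work}

Correlated \pbText{} was introduced in~\cite{CGT20}, with a constant
approximation against policies that open the boxes in a fixed order. The
constant was improved in~\cite{GT23} and brought down to $4$ in~\cite{BHZ25},
matching the threshold for \textsc{Min Sum Set Cover}~\cite{FLT04}. Our
benchmark is the best fully adaptive policy, and we know of no proof of the
equivalence other than that of~\cite{CGMT23}. That paper also has a separate
result on mixtures of product distributions, which we do not revisit.

\textsc{Optimal Decision Tree} has logarithmic approximations~\cite{GB09}; a
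recent simple one is in~\cite{Szy26}. Its uniform case is NP-hard to approximate
below $4$~\cite{CPR11} and has constant approximations in subexponential
time~\cite{LLM20}.

Several of our ingredients come from~\cite{CGMT23}: the two easy reductions, the
instance and the simulation in Theorem~\ref{thm:udt}, and phases that copy
likely scenarios and set aside unlikely ones. Closest to our lock is their
simulation of an outside option of fixed cost $T$ by $T$ copies of each scenario
and $T$ extra elements. What we add is the nested blocks, which simulate all
values at once, and the analysis. Our halting rule is the ski-rental rule, used
for \pbText{} in~\cite{CGT20} and, with the same factor $2$, in~\cite{BHZ25}.
Rounding probabilities at scale $1/m^2$ is standard for decision
trees~\cite{KPB99,GB09}, as are doubling and the accompanying recurrence for
latency problems~\cite{BCC94,INZ16}.

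\section{Preliminaries}

In each problem a hidden scenario $s$ is drawn from a list of $m$ scenarios with
known probabilities $p_s>0$. A policy adaptively makes queries from a list of
$n$, and we minimize its expected cost. Queries cost $1$; general costs are
treated in Appendix~\ref{app:costs}.

\subsubsection*{Optimal Decision Tree}
In $\dt$ the queries are tests with known results $T_i(s)$, and any two
scenarios differ on some test. The policy pays for its tests until only one
scenario agrees with the results. $\udt$ is the case $p_s=1/m$.

\subsubsection*{Pandora's Box}
In $\pb$, opening box $i$ reveals a value $v_{is}\in[0,\infty]$. The policy
opens at least one box, stops when it likes, and pays the number of boxes opened
plus the smallest value seen. Scenarios with the same values are merged. We fix
an optimal policy $\pi^*$ and write $\opt_s$ for its cost in scenario $s$, so
that $\opt=\sum_s p_s\opt_s\ge1$. We assume $\opt<\infty$.

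\subsubsection*{Min Sum Set Cover with Feedback}
In $\msscf$ the queries are elements, and each scenario comes with a nonempty
set of elements that \emph{cover} it. Scenarios are also called sets, and may
repeat. Picking element $i$ reveals whether it covers $s$, together with a
feedback $f_i(s)$. The policy pays the \emph{cover time}, the number of picks up
to and including the first one that covers $s$. $\umsscf$ is the case $p_s=1/m$.

\subsubsection*{Commonalities and notation}
An $\alpha(n,m)$-approximation, also called the oracle, has that ratio on
instances with at most $n$ queries and at most $m$ scenarios. Apart from oracle
calls, all our reductions take deterministic polynomial time. Feedback can be
any symbol, since symbols can be numbered. On a history that no scenario
produces, we let a policy make an arbitrary query. Repeating a query just reuses
its answer. We assume $m\ge2$, as all three problems are trivial otherwise.

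\section{Roadmap of the Reductions and Implications}

The equivalence consists of the four reductions in Figure~\ref{fig:map}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node (pb) at (0,0) {\Large $\pb$};
\node (ms) at (5,0) {\Large $\umsscf$};
\node (dt) at (10,0) {\Large $\udt$};
\draw[->,very thick] (pb) to[bend left=14]
   node[above]{Theorem~\ref{thm:main}} (ms);
\draw[->,dashed] (ms) to[bend left=14]
   node[below]{Claim~\ref{cl:to-pb}} (pb);
\draw[->,dashed] (ms) to[bend left=14]
   node[above]{Claim~\ref{cl:to-dt}} (dt);
\draw[->,very thick] (dt) to[bend left=14]
   node[below]{Theorem~\ref{thm:udt}} (ms);
\end{tikzpicture}
\caption{Each arrow points to the problem used as an oracle, and loses a
constant factor. Non-uniform $\msscf$ lies between $\umsscf$ and $\pb$ by
Claim~\ref{cl:to-pb}.}
\label{fig:map}
\end{figure}

\subsection{Approximating \pbText{}}

By Theorem~\ref{thm:main}(a) and Claim~\ref{cl:to-dt}, an
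$\alpha(n,m)$-approximation for $\udt$ gives a
$24(\alpha(n+m,m^3)+1)$-approximation for $\pb$. We apply this to the following
result, which is used nowhere else.

\begin{theorem}[{\cite[Theorem 3.2]{LLM20}}]
For every $\gamma\in(0,1)$ and $\varepsilon>0$, $\udt$ has a
$(9+\varepsilon)/\gamma$-approximation running in time
$2^{O(m^\gamma\log m\log n)}$.
\end{theorem}

Using it with $\gamma/3$ improves the ratio $\tilde O(1/\gamma)$
of~\cite{CGMT23}.

\begin{corollary}
For every $\gamma\in(0,1)$, $\pb$ has an $O(1/\gamma)$-approximation running in
time $n^{\tilde O(m^\gamma)}$.
\end{corollary}

\section{Connecting \pbText{} and $\msscf$}\label{sec:pb}

One direction only requires writing feedback as large values. Its proof is in
Appendix~\ref{app:claims}.

\begin{claim}\label{cl:to-pb}
An $\alpha(n,m)$-approximation for $\pb$ gives an $\alpha(n,m)$-approximation
for $\msscf$.
\end{claim}

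The other direction is the main theorem. Part (b) is the statement
of~\cite{CGMT23}.

\begin{theorem}[\pbText{} to $\umsscf$]\label{thm:main}
An $\alpha(n,m)$-approximation for $\umsscf$ gives
\begin{enumerate}
\item[(a)] a $24\alpha$-approximation for $\pb$, where
$\alpha=\alpha(n+m,m^3)$, using one oracle call;
\item[(b)] an $O(\alpha\log2\alpha)$-approximation for $\pb$, where
$\alpha=\alpha(n+m,m^2)$.
\end{enumerate}
\end{theorem}

\subsection{Main Tool}

A \emph{search} is an adaptive procedure that opens at most one box per step. If
it halts after $\tau$ steps, it \emph{succeeds} if it has seen a value at most
$2\tau$, and \emph{fails} otherwise.

\begin{mainLemma}\label{lem:main}
Let $K\ge2$ be a power of two, let $w_s\ge0$ be integers with sum $W>0$, and let
$\alpha=\alpha(n+K,KW)$. With one oracle call we can build a search that halts
after $\tau_s\le K/2$ steps in every scenario $s$, fails only if $\tau_s=K/2$,
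and satisfies
\begin{equation}\label{eq:main}
\sum_s w_s\tau_s\;\le\;4\alpha\sum_s w_s\min(\opt_s,K).
\end{equation}
\end{mainLemma}

\begin{proof}
The \emph{keys} are the numbers $0,\dots,K-1$. For a power of two $r\le K$, a
\emph{block} of length $r$ is a set of keys $\{jr,\dots,jr+r-1\}$ with $j$ an
integer. The blocks containing a given key are nested. Let $r(v)$ be the
smallest of $1,2,4,\dots,K$ that is at least $\min(v,K)$, and note that
$r(v)\le2v+1$.

\paragraph{Constructing the instance.}
For each scenario $s$ and key $x$, create $w_s$ copies of a set $(s,x)$. The
elements are the $n$ boxes and the $K$ keys.
\begin{itemize}
\item Box $i$ covers nothing. Its feedback on $(s,x)$ is the value $v_{is}$
together with the block of length $r(v_{is})$ that contains $x$.
\item Key $y$ covers $(s,x)$ exactly when $y=x$, and gives no other feedback.
\end{itemize}
One policy for this instance follows $\pi^*$ until it stops or has opened $K$
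boxes, and then tries all keys in the shortest block reported. This never takes
more than $2K$ steps. If $\opt_s<K$, then $\pi^*$ stops after $t\ge1$ boxes with
a value $v$, and the policy takes at most $t+r(v)\le2(t+v)=2\opt_s$ steps. Hence
the cover times $C(s,x)$ of the oracle's policy $\sigma$ satisfy
\begin{equation}\label{eq:oracle}
\sum_x\sum_s w_s\,C(s,x)\;\le\;2\alpha K\sum_s w_s\min(\opt_s,K).
\end{equation}

\paragraph{Constructing the search.}
Fix a key $x$ and simulate $\sigma$, one pick per step. When $\sigma$ picks a
box, open it, and report its value $v$ and the block of length $r(v)$ containing
$x$. When $\sigma$ picks a key, answer that it does not cover, \emph{even if the
key is $x$}. Halt after the first step $t$ at which
\[
\min(K,\ \text{smallest value seen})\;\le\;2t .
\]
Let $\tau(s,x)$ be the halting time in scenario $s$. Then $\tau(s,x)\le K/2$,
and a failure is possible only if $\tau(s,x)=K/2$.

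\paragraph{Bounding the halting time.}
We claim that for every $s$ with $w_s>0$ and every integer $t\ge0$,
\begin{equation}\label{eq:half}
\#\{x:\tau(s,x)>t\}\;\le\;2\,\#\{x:C(s,x)>t\}.
\end{equation}
Suppose $\tau(s,x)>t$. Let $B$ be the shortest block reported in the first $t$
steps, or the set of all keys if none was reported. Since the search has not
halted, $K$ and all values seen exceed $2t$, so $|B|>2t$. Every reported block
contains $B$, so any $x'\in B$ would have produced the same reports. The
searches with keys in $B$ therefore agree on $s$ for $t$ steps: all are still
running, and all have the same block $B$. So the keys counted on the left
of~\eqref{eq:half} are partitioned into such blocks.

In each of these blocks, at most $t<|B|/2$ keys have been tried. If $x'\in B$
has not been tried, every answer given to $\sigma$ was the true answer for
$(s,x')$, and so $C(s,x')>t$. This proves~\eqref{eq:half}.

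Summing over $t$ gives $\sum_x\tau(s,x)\le2\sum_xC(s,x)$.
By~\eqref{eq:oracle}, the key $x$ that minimizes $\sum_sw_s\tau(s,x)$
satisfies~\eqref{eq:main}. We find it by simulating all $K$ searches on all
scenarios.
\end{proof}

\subsection{Putting It All Together}

When searching fails, we use the following \emph{fallback}. While two scenarios
agree with the values seen, open a box on which they differ. Then open the best
box of the one scenario left. This opens at most $m$ boxes and finds the value
$\min_iv_{is}\le\opt_s$, so it costs at most $m+\opt_s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Main Lemma~\ref{lem:main} with the power of two $K\in(m/2,m]$ and
$w_s=\lfloor m^2p_s\rfloor$. The instance has at most $n+m$ elements and $m^3$
sets. Run the search, stop if it succeeds, and use the fallback if it fails.

A success costs at most $3\tau_s$. On a failure $m<2K=4\tau_s$, so the cost is
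at most $5\tau_s+\opt_s$. Since $w_s\le m^2p_s\le w_s+1$ and $\tau_s\le m/2$,
inequality~\eqref{eq:main} gives
\[
\sum_sp_s\tau_s\;\le\;\frac1{m^2}\sum_sw_s\tau_s+\frac12
\;\le\;4\alpha\,\opt+\frac12 .
\]
The expected cost is at most $20\alpha\,\opt+5/2+\opt\le24\alpha\,\opt$.
\end{proof}

For part (b) we round more coarsely and retry after a failure. As a failure
takes $K/2$ steps, \eqref{eq:main} implies
\begin{equation}\label{eq:fail}
\sum_{s\text{ fails}}w_s\;\le\;\frac{8\alpha}{K}\sum_sw_s\min(\opt_s,K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $L\ge2$ be the smallest power of two with $L>m/8$. The policy has phases
$K=2,4,\dots,L/2$. It stops at the first success, and uses the fallback if there
is none. For $K=2,4,\dots,L$, let $R_K$ be the set of scenarios in which all
phases before $K$ fail, and let $\rho_K$ be its probability. If $\rho_K>0$,
phase $K$ runs from scratch the search of Main Lemma~\ref{lem:main} with
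$w_s=\lfloor8mp_s/\rho_K\rfloor$ on $R_K$ and $w_s=0$ elsewhere. The instance
has at most $n+m$ elements and $8mK\le m^2$ sets.

Phase $K$ costs at most $2K$, including the value if it succeeds, and the
fallback costs at most $8L+\opt_s$. The expected cost is thus at most $8A+\opt$,
where $A=\sum_{K\le L}K\rho_K$.

On $R_K$ we have $w_s\le8mp_s/\rho_K\le w_s+1$, so~\eqref{eq:fail} gives
\[
\rho_{2K}\;\le\;\frac{\rho_K}{8}
+\frac{8\alpha}{K}\sum_{s\in R_K}p_s\min(\opt_s,K).
\]
Scenarios with $64\alpha\,\opt_s\le K$ contribute at most $\rho_K/8$ to the last
term. Multiplying by $2K$,
\[
2K\rho_{2K}\;\le\;\frac{K\rho_K}{2}
+16\alpha\sum_{s:\,K<64\alpha\opt_s}p_s\min(\opt_s,K).
\]
Now sum over the phases. For a fixed $s$, the terms $\min(\opt_s,K)$ with
$K\le\opt_s$ add up to at most $2\opt_s$, and at most $7+\log_2\alpha$ phases
have $\opt_s<K<64\alpha\,\opt_s$. Hence
\[
A-2\;\le\;A/2+16\alpha(9+\log_2\alpha)\,\opt ,
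\]
and $A=O(\alpha\log2\alpha)\,\opt$.
\end{proof}

\section{Connecting $\msscf$ and \textsc{Optimal Decision Tree}}\label{sec:dt}

Again one direction is immediate, and is proved in Appendix~\ref{app:claims}.

\begin{claim}\label{cl:to-dt}
An $\alpha(n,m)$-approximation for $\dt$ (resp.\ $\udt$) gives an
$(\alpha(n,m)+1)$-approximation for $\msscf$ (resp.\ $\umsscf$).
\end{claim}

\begin{theorem}[$\udt$ to $\umsscf$]\label{thm:udt}
An $\alpha(n,m)$-approximation for $\umsscf$ gives a
$4\alpha(n+m,m)$-approximation for $\udt$.
\end{theorem}

\begin{proof}
Each test becomes an element that covers nothing and gives its result as
feedback. Each scenario gets its own \emph{key}, an element that covers only
that scenario and gives no other feedback. Let $\opt\ge1$ be the cost of the
best decision tree. Following that tree and then trying the right key costs
$\opt+1\le2\opt$. So the oracle's policy $\sigma$ costs at most $2\alpha\,\opt$,
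where $\alpha=\alpha(n+m,m)$.

\paragraph{Constructing the policy.}
Call a scenario \emph{alive} if it agrees with all tests run so far. Simulate
$\sigma$, one pick per step, until only one scenario is alive. When $\sigma$
picks a test, run it and report the result. When $\sigma$ picks the key of $s$,
answer that it does not cover. If $s$ is alive, and so is another scenario $s'$
whose key was tried earlier, also run a test that separates $s$ from $s'$,
without reporting it. This eliminates at least one of the two. Thus each step
runs at most one test, and after each step \emph{at most one alive scenario has
had its key tried}.

\paragraph{Approximation ratio.}
The scenarios in which the simulation is still running after $t$ steps are
partitioned by their alive sets, each of size at least two. In each such set,
all scenarios but at most one have an untried key. For these, every answer given
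to $\sigma$ was true, so their cover time exceeds $t$. Therefore
\[
\#\{s:\text{the simulation takes more than $t$ steps}\}
\;\le\;2\,\#\{s:\text{$\sigma$ takes more than $t$ steps}\}.
\]
Summing over $t\ge0$ shows that the simulation ends, and that its average cost
is at most twice that of $\sigma$, hence at most $4\alpha\,\opt$.
\end{proof}

\appendix

\section{Proofs from Sections~\ref{sec:pb} and~\ref{sec:dt}}\label{app:claims}

Both reductions are those of~\cite{CGMT23}, and both keep the probabilities
unchanged.

\begin{proof}[Proof of Claim~\ref{cl:to-pb}]
Rename the feedback symbols as positive integers. Set $v_{is}=0$ if $i$ covers
$s$, and $v_{is}=n+f_i(s)$ otherwise. A covering policy is then a $\pb$ policy
of the same cost. Conversely, follow a $\pb$ policy until a zero appears. If it
stops before that, it pays a value above $n$, and we can pick all remaining
elements for less.
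\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:to-dt}]
Let test $i$ return the name of $s$ if $i$ covers $s$, and $f_i(s)$ otherwise.
Any covering policy now identifies the scenario, so the best tree costs at most
the covering optimum $\opt$. Follow the oracle's tree until the scenario is
covered or a leaf is reached; until then, the feedback is the test result. At a
leaf the scenario is known, and one more pick covers it. The total cost is at
most $\alpha\,\opt+1\le(\alpha+1)\opt$.
\end{proof}

\section{Boxes with Non-Unit Costs}\label{app:costs}

The equivalence is extended in~\cite{CGMT23} to the setting where query $i$
costs $c_i>0$ in all three problems. Our proofs extend as well.

\subsection{Connecting \pbText{} and $\msscf$}

In Claim~\ref{cl:to-pb}, replace $n$ by $\sum_ic_i$. We show that
Theorem~\ref{thm:main}(b) holds with $\alpha=\alpha(n+1,8m)$, which is within
the bounds $(n+m,m^2)$ once $m\ge8$.

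No keys are needed. Given $K>0$ and weights $w_s$, make $w_s$ copies of each
scenario $s$. Box $i$ costs $c_i$, gives feedback $v_{is}$, and covers $s$ if
$v_{is}\le K$. One extra element costs $K$ and covers everything. A policy can
follow $\pi^*$ while the opening cost stays at most $K$ and then, if $s$ is
still uncovered, pick the extra element. This costs at most $2\min(\opt_s,K)$.

The search follows the oracle's policy $\sigma$ and succeeds on seeing a value
at most $K$. It fails if $\sigma$ picks the extra element, reaches a history
that none of the copies produces, or is about to exceed cost $K$. It thus costs
at most $2K$, including the value. If it fails on $s$ and $w_s>0$, then $\sigma$
pays at least $K$ on $s$, so~\eqref{eq:fail} holds.

Let $c_{\min}=\min_ic_i$. Use the phases $K=c_{\min},2c_{\min},\dots,L/2$, where
$L$ is the first term of this doubling sequence that is at least $\sum_ic_i$.
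Their number is polynomial in the input length. The fallback opens every box and
costs at most $L+\opt_s$. The proof of Theorem~\ref{thm:main}(b) now applies,
with the first term of $A$ equal to $c_{\min}\le\opt$ instead of $2$.

\subsection{Connecting $\msscf$ and \textsc{Optimal Decision Tree}}

In Claim~\ref{cl:to-dt}, finish with the cheapest element that covers $s$. Its
expected cost is at most $\opt$.

In Theorem~\ref{thm:udt}, following~\cite{CGMT23}, let the key of $s$ cost
$d_s=\max_{s'\ne s}\min\{c_i:T_i(s)\ne T_i(s')\}$. Every decision tree pays at
least $d_s$ in scenario $s$, so the covering optimum is still at most $2\opt$.
If the simulation always uses a cheapest separating test, each step costs no
more than the element that $\sigma$ picks. In every alive set, at least half of
the scenarios pay for that element at that step in the true run of $\sigma$.
Summing over steps and alive sets again gives the ratio $4\alpha(n+m,m)$.

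\end{document}
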